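\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
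\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Conformal holonomy of neutral four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all holonomy algebras of the normal conformal Cartan connection in signature $(2,2)$, which completes the classification of conformal holonomy algebras in dimension four. Neither irreducibility nor analyticity is assumed. Up to automorphisms of $\fso(3,3)$ there are exactly $21$ algebras, and each is realised by a real analytic metric. We also classify the holonomy algebras of self-dual structures. The main tool is a decomposition of the holonomy algebra into two ideals, each of which is constrained by the motion of a distinguished plane in local twistor space.
\end{abstract}

\maketitle

\section{Introduction}

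A conformal manifold $(M,c)$ of signature $(p,q)$ carries a canonical connection on a vector bundle of rank $p+q+2$, the normal tractor connection \cite{BEG}. Its holonomy algebra $\fh\subset\fso(p+1,q+1)$ is the \emph{conformal holonomy algebra}. Einstein metrics in the conformal class, twistor spinors and Fefferman spaces all correspond to reductions of $\fh$, and a basic problem of the subject is to decide which subalgebras occur.

In Riemannian signature the answer goes back to Armstrong \cite{Arm}, see also \cite{AL}. After partial results in \cite{Lei,Alt,ADL}, Hammerl \cite{Ham} recently proved a Berger criterion for conformal holonomy. With it he classified the irreducible holonomy algebras in all signatures and all holonomy algebras in Lorentzian signature, of which there are eleven in dimension four. These classifications leave out the reducible algebras when $p,q\ge2$. There the holonomy may preserve totally null subspaces of dimension three or more, and unlike in the de Rham theorem there is no reduction to irreducible pieces.

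The first such signature is $(2,2)$. It is the natural real setting of twistor theory, and several special geometries are known in it. Among them are the null K\"ahler metrics \cite{Dun}, the Patterson--Walker metrics of projective surfaces, whose conformal holonomy lies in $\fsl_3\R$ \cite{HS}, and the Walker metrics that correspond to invariant null subspaces \cite{Lis}. The Levi-Civita holonomy algebras in this signature were studied in \cite{BBI}. In this article we solve the classification problem for conformal holonomy in signature $(2,2)$.

We identify $\fso(3,3)$ with $\fsl(\T)$, where $\T=\R^4$. For a subspace $U\subset\T$ let
\[
\fa(U)=\{X\mid XU=0\},\qquad \fI(U)=\{X\mid X\T\subset U\},\qquad \fp(U)=\{X\mid XU\subset U\},
\]
all understood as subalgebras of $\fsl(\T)$. For the flag $F_k=\langle e_1,\dots,e_k\rangle$ we abbreviate these to $\fa_k$, $\fI_k$ and $\fp_k$. Let $\fsp$ be the stabiliser of $e^1\wedge e^4+e^2\wedge e^3$, and put $\fu=\fI_3\cap\fa(\langle e_1,e_4\rangle)$. Finally, let $\fr_{ij}=\fk_i+\fk'_j$ for $0\le i,j\le3$, where
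\[
(\fk_0,\fk_1,\fk_2,\fk_3)=(0,\ \fa_3,\ \fa_2\cap\fp_3,\ \fa_2),\qquad
(\fk'_0,\fk'_1,\fk'_2,\fk'_3)=(0,\ \fI_1,\ \fI_2\cap\fp_1,\ \fI_2).
\]

\begin{Theorem}\label{main}
The conformal holonomy algebra of a smooth connected conformal manifold of signature $(2,2)$ is equivalent, under an automorphism of $\fso(3,3)$, to exactly one of the $21$ algebras in Table~\ref{list}. Each of them is the conformal holonomy algebra of a real analytic metric on an open subset of $\R^4$.
\end{Theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{rllrc|rllrc}
 & $\fh$ & type & $\dim$ & $(k,k')$ & & $\fh$ & type & $\dim$ & $(k,k')$\\ \hline
1 & $\fsl(\T)$ & $\fsl_4$ & 15 & $(0,0)$ & 12 & $\fr_{33}$ & $(\fsl_2\oplus\fsl_2)\ltimes\R^4$ & 10 & $(0,0)$\\
2 & $\fsp$ & $\fso(2,3)$ & 10 & $(0,0)$ & 13 & $\fr_{32}$ & $(\fsl_2\oplus\fb)\ltimes\R^4$ & 9 & $(0,0)$\\
3 & $\fp_3$ & $\fgl_3\ltimes\R^3$ & 12 & $(0,0)$ & 14 & $\fr_{31}$ & $(\fsl_2\oplus\R)\ltimes\R^4$ & 8 & $(1,0)$\\
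4 & $\fI_3$ & $\fsl_3\ltimes\R^3$ & 11 & $(0,1)$ & 15 & $\fr_{30}$ & $\fsl_2\ltimes\R^4$ & 7 & $(2,0)$\\
5 & $\fa(\R e_4)\cap\fI_3$ & $\fsl_3$ & 8 & $(1,1)$ & 16 & $\fr_{22}$ & $(\fb\oplus\fb)\ltimes\R^4$ & 8 & $(0,0)$\\
6 & $\fp_1\cap\fp_3$ & $(\fgl_2\oplus\R)\ltimes\heis_5$ & 10 & $(0,0)$ & 17 & $\fr_{21}$ & $(\fb\oplus\R)\ltimes\R^4$ & 7 & $(1,0)$\\
7 & $\fa_1\cap\fp_3$ & $\fgl_2\ltimes\heis_5$ & 9 & $(1,0)$ & 18 & $\fr_{20}$ & $\fb\ltimes\R^4$ & 6 & $(2,0)$\\
8 & $\fa_1\cap\fI_3$ & $\fsl_2\ltimes\heis_5$ & 8 & $(1,1)$ & 19 & $\fr_{11}$ & $\heis_5$ & 5 & $(1,1)$\\
9 & $\fa_1\cap\fsp$ & $\fsl_2\ltimes\heis_3$ & 6 & $(1,1)$ & 20 & $\fr_{10}$ & $\R^3$ & 3 & $(3,1)$\\
10 & $\fu$ & $\fsl_2\ltimes\R^2$ & 5 & $(2,1)$ & 21 & $0$ & $0$ & 0 & $(4,4)$\\
11 & $\fu+\fI_1$ & $(\fsl_2\ltimes\R^2)\oplus\R$ & 6 & $(1,1)$ & & & & &
\end{tabular}
\medskip
\caption{Conformal holonomy algebras in signature $(2,2)$. Here $\fb$ is a Borel subalgebra of $\fsl_2\R$, and $k$, $k'$ are the dimensions of the subspaces of $\T$ and $\T^*$ annihilated by $\fh$.}\label{list}
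\end{table}

Together with \cite{Arm,Ham}, this settles dimension four. In particular, no continuous families occur, and smooth structures produce no algebras beyond those of analytic germs. We record two further consequences.

\begin{Corollary}\label{spinors}
In signature $(2,2)$ the restricted conformal holonomy group is closed. If $M$ is simply connected, spin and not conformally flat, then the dimensions of the spaces of twistor spinors of the two chiralities are, up to order, one of
\[(0,0),\quad(1,0),\quad(1,1),\quad(2,0),\quad(2,1),\quad(3,1),\]
and all these pairs occur.
\end{Corollary}

\begin{Corollary}\label{bach}
If the Bach tensor is not identically zero, then $\fh$ is no.~$1$ or one of nos.~$3$--$8$ in Table~\ref{list}. If its rank is at least two at some point, then $\fh$ is no.~$1$, $3$ or $4$.
\end{Corollary}

Our main tool is the ideal $\fh^+\subset\fh$ spanned by the parallel translates of the self-dual part of the tractor curvature. It has an anti-self-dual counterpart $\fh^-$, and $\fh=\fh^++\fh^-$. The ideal $\fh^+$ can be classified on its own, and this also answers the holonomy question for self-dual structures.

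\begin{Theorem}\label{half}
For an oriented smooth connected conformal manifold of signature $(2,2)$, the ideal $\fh^+$ is conjugate under $\mathbf{GL}(\T)$ to exactly one of the $14$ algebras
\[
\begin{gathered}
0,\quad \fa_3,\quad \fa_2,\quad \fa_1,\quad \fsl(\T),\qquad
\fa_2\cap\fp_3,\quad \fa_1\cap\fp_3,\quad \fp_3,\\
\fu,\quad \fa(\R e_4)\cap\fI_3,\quad \fa_1\cap\fI_3,\quad \fI_3,\qquad
\fa_1\cap\fsp,\quad \fsp.
\end{gathered}
\]
These are precisely the conformal holonomy algebras of structures with $W^-=0$, and each is realised by a real analytic metric with $W^-=0$.
\end{Theorem}

The proof compares a fixed holonomy algebra with the parabolic subalgebra attached to a moving point. Leistner and Lischewski \cite{LL} did this for the intersection of $\fh$ with the nilradical, their holonomy distribution. The principle that only points in general position matter underlies both the curved orbit decomposition \cite{CGH} and the criterion in \cite{Ham}. We apply these ideas to the two ideals separately, in the spin representation, where the curvature has a very simple form. No classification result from \cite{Ham} is used. That paper also mentions a technical companion with further results, which we have not seen.

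Section \ref{prelim} recalls the local twistor connection. In Section \ref{ideal} we determine the possible ideals $\fh^+$, and in Section \ref{sum} the possible sums $\fh^++\fh^-$. Section \ref{real} constructs metrics for all the algebras, and Section \ref{appl} contains the proofs of the corollaries.

\section{Conformal structures and local twistors}\label{prelim}

\subsection{Conventions}
We write $v\otimes\phi$ for the endomorphism $w\mapsto\phi(w)v$, and $U^\perp\subset\T^*$ for the annihilator of $U\subset\T$. The \emph{kernel} of a linear Lie algebra is the common kernel of its elements, and its \emph{image} is the sum of their images. The stabiliser of a symplectic form $\omega$ is $\fsp(\omega)$.

The wedge product makes $\Lambda^2\T$ a space of signature $(3,3)$, whose null lines are the $\Lambda^2S$ for $S$ in the Grassmannian $\Gr$ of planes in $\T$. The automorphisms of $\fsl(\T)$ are generated by conjugations in $\mathbf{GL}(\T)$ and by \emph{duality}, the passage from $\T$ to $\T^*$. Duality exchanges $\fa(U)$ with $\fI(U^\perp)$, $\fp(U)$ with $\fp(U^\perp)$ and $\fr_{ij}$ with $\fr_{ji}$.

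Holonomy algebras do not change under coverings. We therefore assume that $M$ is simply connected and oriented.

\subsection{The local twistor connection}
We recall the following facts from \cite[\S6.9]{PR} and \cite{BEG,CS}. Locally the standard tractor bundle is $\Lambda^2\cS$, where the \emph{local twistor bundle} $\cS$ has rank four and carries a connection $\nabla$ with structure group $\mathbf{SL}(\T)$. The canonical null line is $\Lambda^2S$ for a subbundle $S\subset\cS$ of rank two. The map
\begin{equation}\label{solder}
TM\longrightarrow\mathrm{Hom}(S,\cS/S),\qquad X\longmapsto(s\mapsto\nabla_Xs\bmod S)
\end{equation}
is an isomorphism, and the determinant gives the conformal structure.

Take a unimodular frame $e_1,\dots,e_4$ with $S=\langle e_3,e_4\rangle$. Write $\nabla e_j=\sum_i\varpi_{ij}e_i$, and put $\theta^A=\varpi_{A3}$ and $\eta^A=\varpi_{A4}$ for $A=1,2$. Then $c$ is represented, up to sign, by $\theta^1\eta^2-\theta^2\eta^1$. The self-dual and anti-self-dual parts of the curvature $\Omega=d\varpi+\varpi\wedge\varpi$ have the form
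\begin{equation}\label{curv}
\begin{aligned}
\Omega^+&=\theta^1\wedge\theta^2\otimes A_0+(\theta^1\wedge\eta^2-\theta^2\wedge\eta^1)\otimes A_1+\eta^1\wedge\eta^2\otimes A_2,\\
\Omega^-&=\sum_{A,B,C=1}^2\eta^A\wedge\theta^B\otimes w_{ABC}\otimes e^C.
\end{aligned}
\end{equation}
Here the vectors $w_{ABC}$ are totally symmetric in their indices. With $(s_1,s_2)=(e_3,e_4)$, which may be any basis of $S$, we have
\begin{equation}\label{hankel}
A_i=s_1\otimes\phi_i+s_2\otimes\phi_{i+1},\qquad i=0,1,2,
\end{equation}
for certain covectors $\phi_0,\dots,\phi_3$. These formulas express the total symmetry of the Weyl and Cotton spinors.

The restriction of $\Omega^+$ to $S$ is the half $W^+$ of the Weyl tensor, and $\Omega^-$ induces $W^-$ on $\cS/S$. As the Cotton tensor is a divergence of the Weyl tensor, $W^-\equiv0$ is equivalent to $\Omega^-\equiv0$. Reversing the orientation replaces $(\cS,S)$ by $(\cS^*,S^\perp)$ and exchanges $\Omega^+$ and $\Omega^-$.

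Conversely, let $\varpi$ be an $\fsl_4$-valued $1$-form such that $\theta^A,\eta^A$ is a coframe and the curvature has the form \eqref{curv}, \eqref{hankel}. Then $\varpi$ defines a torsion-free Cartan connection whose curvature in degree zero is an algebraic Weyl tensor. By uniqueness of the normal Cartan connection \cite[\S1.6]{CS}, it is the local twistor connection of $\theta^1\eta^2-\theta^2\eta^1$.

\subsection{Holonomy reductions}\label{dict}
Parallel sections of $\cS$ and $\cS^*$ correspond to twistor spinors of the two chiralities. An Einstein metric in $c$ gives a parallel section of $\Lambda^2\cS$, which is null exactly when the metric is Ricci-flat \cite{BEG}. Thus $\fh$ preserves a plane in $\T$ if $c$ contains a Ricci-flat metric, and $\fh\subset\fsp(\omega)$ if $c$ contains an Einstein metric of non-zero scalar curvature.

\section{The self-dual holonomy ideal}\label{ideal}

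\subsection{General position}
Let $\cQ\to M$ be the holonomy bundle of the tractor connection through a fixed frame. A point $q\in\cQ$ over $x$ identifies $\cS_x$ with $\T$ up to sign. It therefore determines a plane $S(q)\in\Gr$, and subspaces $V^\pm(q)\subset\fsl(\T)$ consisting of the values of $\Omega^\pm_x$. Define
\[\fh^\pm=\sum_{q\in\cQ}V^\pm(q).\]
The Ambrose--Singer theorem gives $\fh=\fh^++\fh^-$. Both summands are invariant under the holonomy group, so they are ideals of $\fh$. Every statement about $\fh^+$ has a dual statement about $\fh^-$.

\begin{Lemma}\label{general}
The map $S:\cQ\to\Gr$ is a submersion. For every dense open set $\mathcal U\subset\Gr$, the ideal $\fh^+$ is spanned by the $V^+(q)$ with $S(q)\in\mathcal U$.
\end{Lemma}

\begin{proof}
Along a horizontal curve the frame is parallel. Hence the derivative of $S$ on a horizontal space is the isomorphism \eqref{solder}, up to sign. It follows that $S$ is open, so that $S^{-1}(\mathcal U)$ is dense. A linear form that vanishes on $V^+(q)$ for a dense set of $q$ vanishes on all $V^+(q)$ by continuity.
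\end{proof}

For the rest of this section we write $\fk=\fh^+$ and assume $\fk\ne0$. \emph{Invariant} will mean invariant under $\fk$.

\begin{Lemma}\label{inv}
\begin{enumerate}
\item An invariant subspace of dimension at most two is annihilated by $\fk$.
\item Let $E=\ker\lambda$ be an invariant hyperplane and $S(q)\not\subset E$. Let $\ell,m$ be a basis of $S(q)$ with $\lambda(\ell)=0$ and $\lambda(m)=1$. Then there is a covector $\phi$ such that $V^+(q)$ is spanned by
\begin{equation}\label{two}
\ell\otimes\phi-a\,m\otimes\lambda\quad\text{and}\quad a\,\ell\otimes\lambda,\qquad\text{where }a=\phi(\ell).
\end{equation}
\end{enumerate}
In particular, if $W^+$ is invertible at some point, then there is no invariant hyperplane.
\end{Lemma}

\begin{proof}
Let $U$ be invariant with $\dim U\le2$. The planes with $S\cap U=0$ form a dense open set, and for these $V^+(q)U\subset S(q)\cap U=0$. Lemma \ref{general} gives (1).

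For (2), use \eqref{hankel} with $(s_1,s_2)=(\ell,m)$. Since $A_iE\subset E$, we have $\phi_{i+1}=c_{i+1}\lambda$ for $i=0,1,2$. The $A_i$ are trace-free, so $c_{i+1}=-\phi_i(\ell)$. This gives $c_1=-\phi_0(\ell)$ and $c_2=c_3=0$, which is \eqref{two}.

Finally, if $W^+$ is invertible somewhere, then $\dim V^+(q)=3$ on a non-empty open set, whereas (2) gives $\dim V^+(q)\le2$ on a dense set.
\end{proof}

We also need the irreducible subalgebras $\fm\subset\fsl_n\R$ for $2\le n\le4$. Each satisfies one of the following:
\begin{itemize}
\item[(i)] $\fm=\fsl_n\R$, or $n=4$ and $\fm=\fsp(\omega)$;
\item[(ii)] $\fm$ preserves a non-degenerate symmetric bilinear form;
\item[(iii)] $n=4$ and $\fm$ commutes with a complex structure;
\item[(iv)] $n=4$ and all non-zero elements of $\fm$ have rank at least three.
\end{itemize}
Indeed, if $\fm$ is not absolutely irreducible, then (iii) holds or $\fm=\fso(2)$. Otherwise $\fm$ is semisimple, and its complexification is $\fsl_n$, $\fsp_4$, $\fso_3$, $\fso_4$, or $\fsl_2$ acting on binary cubics. An invariant bilinear form is then unique up to scale and can be taken real. The cubics give case (iv).

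\subsection{Ideals with an invariant hyperplane}

\begin{Proposition}\label{hyp}
Let $E$ be an invariant hyperplane and $K=\{z\in E\mid\fk z=0\}$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] $K=E$ and $\fk=\fa(E)$.
\item[(b)] $\fk$ acts non-trivially on $\T/E$, $\dim K\le2$ and $\fk=\fa(K)\cap\fp(E)$.
\item[(c)] $\fk\subset\fI(E)$ and $K=0$. Then $\fk=\fI(E)$, or $\fk=\fa(L)\cap\fI(E)$ for a line $L\not\subset E$.
\item[(d)] $\fk\subset\fI(E)$ and $\dim K=1$. Then $\fk=\fa(K)\cap\fI(E)$, or $\fk=\fa(K)\cap\fsp(\omega)$ for some $\omega$, or $\fk=\fa(F)\cap\fI(E)$ for a plane $F$ with $F\cap E=K$.
\end{itemize}
\end{Proposition}

\begin{proof}
We work on the dense open subset of $\cQ$ where $S(q)\not\subset E$. There $\ell$, $m$ and $\phi$ can locally be chosen smoothly, and the elements \eqref{two} span $\fk$. The map $q\mapsto S(q)\cap E$ is a composition of submersions, so:
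\begin{itemize}
\item[$(*)$] as $q$ runs through a non-empty open set, $\R\ell$ sweeps out an open subset of $\mathbb P(E)$.
\end{itemize}
Let $\fk_E\subset\fgl(E)$ be the restriction of $\fk$ to $E$. Since $\fa(E)=E\otimes\lambda$, the restriction map has kernel $N\otimes\lambda$ for an invariant subspace $N\subset E$. By Lemma \ref{inv}(1), every proper invariant subspace of $E$ lies in $K$.

\smallskip
\emph{Case 1: $K=E$.} Then $\phi\in\R\lambda$ and $a=0$. Thus $\ell\otimes\lambda\in\fk$ on the non-empty open set where $\phi\ne0$, and $(*)$ gives $N=E$. This is (a).

\smallskip
\emph{Case 2: $a\not\equiv0$.} This means that $\fk$ acts non-trivially on $\T/E$. Where $a\ne0$ we have $\ell\otimes\lambda\in\fk$, so again $N=E$. Moreover, $\fk_E$ contains the projection $p=a^{-1}\ell\otimes\phi|_E$.

Fix such a point $q$. With any $X$, the algebra $\fk_E$ contains $(1-p)Xp$, the component of $X$ in the $(-1)$-eigenspace of $\mathrm{ad}\,p$. For the projection $p'$ at a nearby point $q'$ this component is
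\[(1-p)p'p=\frac{\phi'(\ell)}{aa'}\,(1-p)\ell'\otimes\phi|_E,\qquad \phi'(\ell)\ne0.\]
By $(*)$ the vectors $\ell'$ span $E$. As also $p\in\fk_E$, we get $E\otimes\phi|_E\subset\fk_E$. Hence
\[\{\psi\in E^*\mid E\otimes\psi\subset\fk_E\}\]
is a non-zero invariant subspace of $E^*$. Its annihilator is a proper invariant subspace of $E$ and so lies in $K$. Therefore $\fk_E$ consists of all endomorphisms of $E$ that vanish on $K$. This is (b).

\smallskip
\emph{Case 3: $K\ne E$ and $a\equiv0$.} Now $\fk\subset\fI(E)$, and $\fk_E\subset\fsl(E)$ is spanned by the maps $\ell\otimes\phi|_E$. The covector $\phi|_E$ vanishes on $K$ and on $\ell$, and it is non-zero on a non-empty open set. If $K$ were a plane, then $\ell\in K$ on this set, contradicting $(*)$. So $\dim K\le1$.

If $K=0$, then $\fk_E$ is irreducible and contains an element of rank one. This excludes (ii), so $\fk_E=\fsl(E)$. Either $N=E$ and $\fk=\fI(E)$, or $N=0$. In the second case $\fk$ is semisimple and $E$ has an invariant complement $L$. This is (c).

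Let $\dim K=1$, and let $\epsilon$ be a $2$-form on $E$ with kernel $K$. For $\ell\notin K$ the covector $\phi|_E$ is a multiple of $\epsilon(\ell,\cdot)$. By $(*)$, $\fk_E$ contains $\ell\otimes\epsilon(\ell,\cdot)$ for an open set of vectors $\ell$, and hence for all $\ell\in E$. These maps span a copy of $\Sym^2E/\Sym^2K$. So $\fk_E$ is the five-dimensional algebra of all trace-free endomorphisms of $E$ that vanish on $K$. If $N=E$, we obtain $\fk=\fa(K)\cap\fI(E)$.

Otherwise $N\subset K$. A Levi subalgebra $\fs\cong\fsl_2\R$ of $\fk$ splits $\T$ as $\R e_1\oplus U\oplus\R e_4$, where $K=\R e_1$, $E=K\oplus U$, $\lambda=e^4$ and $U$ is the standard module. We extend $\epsilon$ by zero on $e_4$. As an $\fs$-module,
\[\fa(K)\cap\fI(E)=\fs\oplus(e_1\otimes U^*)\oplus(U\otimes e^4)\oplus\R\,e_1\otimes e^4.\]
By Schur's lemma there is a constant $\kappa$ with
\[\fk=\fs\oplus\{X_u\mid u\in U\}\oplus(N\otimes e^4),\qquad X_u=e_1\otimes\epsilon(u,\cdot)+\kappa\,u\otimes e^4.\]
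If $\kappa=0$, the plane $F=\langle e_1,e_4\rangle$ is invariant and hence annihilated. Then $N=0$ and $\fk=\fa(F)\cap\fI(E)$. If $\kappa\ne0$, then $[X_u,X_{u'}]=2\kappa\,\epsilon(u,u')\,e_1\otimes e^4$ shows that $N=K$. In this case $\fk$ has dimension six and preserves $\omega=\epsilon+\kappa\,e^1\wedge e^4$, so it equals $\fa(K)\cap\fsp(\omega)$. This is (d).
\end{proof}

\subsection{Ideals without an invariant hyperplane}

\begin{Proposition}\label{nohyp}
If there is no invariant hyperplane, then $\fk=\fsp(\omega)$, or $\fk=\fa(Z)$ with $\dim Z\le2$.
\end{Proposition}

\begin{proof}
Let $Z$ be the kernel of $\fk$. It has dimension at most two, and by Lemma \ref{inv}(1) it contains every proper invariant subspace. So the induced algebra $\fm\subset\fsl(\T/Z)$ is irreducible. If $S(q)\cap Z=0$, the covectors in \eqref{hankel} vanish on $Z$ and $s_1,s_2$ stay independent in $\T/Z$. Thus $\fm$ is again spanned by triples of the form \eqref{hankel}.

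These have rank at most two, which excludes (iv). In case (iii) we have $Z=0$. If $J$ is the complex structure, the image of $A_i$ lies in $S\cap JS$, which is zero for a dense open set of planes. This contradicts Lemma \ref{general}. In case (ii), the skew maps with image in $\langle s_1,s_2\rangle$ are the multiples of $s_1\otimes s_2^\flat-s_2\otimes s_1^\flat$. If $A_i$ is $c_i$ times this map, then
\[\phi_1=-c_0s_1^\flat=c_1s_2^\flat,\qquad \phi_2=-c_1s_1^\flat=c_2s_2^\flat,\]
so all $c_i$ vanish. Hence (i) holds.

If $\fm=\fsp(\omega)$, then $Z=0$ and we are done. If $\fm=\fsl(\T/Z)$, the kernel of $\fk\to\fm$ is a submodule of $Z\otimes Z^\perp$, hence equal to $Z'\otimes Z^\perp$ for some $Z'\subset Z$. A Levi subalgebra of $\fk$ preserves a complement $U$ of $Z$, so $\fk\T\subset U\oplus Z'$. Any hyperplane containing $U\oplus Z'$ would be invariant. Therefore $Z'=Z$ and $\fk=\fa(Z)$.
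\end{proof}

The two propositions show that $\fh^+$ is zero or one of the following, where $E$ denotes a hyperplane:
\begin{equation}\label{plus}
\begin{aligned}
&\fa(Z),&&\dim Z\le3;&\qquad&\fa(Z)\cap\fp(E),&&Z\subsetneq E;\\
&\fa(Z)\cap\fI(E),&&\dim(Z\cap E)\le1;&&\fa(Z)\cap\fsp(\omega),&&\dim Z\le1.
\end{aligned}
\end{equation}
Up to conjugacy, these are the algebras in Theorem \ref{half}.

\section{The conformal holonomy algebra}\label{sum}

\begin{Theorem}\label{necessary}
The algebra $\fh$ is equivalent to exactly one entry of Table \ref{list}.
\end{Theorem}

\begin{proof}
In \eqref{plus}, the space $Z$ is the kernel of the algebra, and $E$ is the image of the algebra or of its derived algebra. Since $\fh^+$ is an ideal, these subspaces are $\fh$-invariant, and so is the image of $\fh^+$. The same holds for $\fh^-$, which belongs to the dual list.

If one of the ideals is $\fsl(\T)$ or $\fsp(\omega)$, then it equals $\fh$, because these algebras are self-normalising. We exclude this from now on, so that $\fh$ is reducible.

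\smallskip
\emph{Case 1: $\fh$ preserves a plane $F$.} Lemma \ref{inv}(1) and its dual give $\fh^+\subset\fa(F)$ and $\fh^-\subset\fI(F)$. The possibilities are
\begin{equation}\label{planes}
\begin{aligned}
\fh^+&:\quad 0,\quad \fa(E),\quad \fa(F)\cap\fp(E),\quad \fa(F),\quad \fa(F)\cap\fI(E'),\\
\fh^-&:\quad 0,\quad \fI(L),\quad \fI(F)\cap\fp(L),\quad \fI(F),\quad \fI(F)\cap\fa(L'),
\end{aligned}
\end{equation}
with hyperplanes $E\supset F$, $E'\not\supset F$ and lines $L\subset F$, $L'\not\subset F$. If neither ideal is the last in its row, then $\fh=\fr_{ij}$ in a basis adapted to $L\subset F\subset E$. By duality we can arrange $i\ge j$.

Otherwise we may assume $\fh^+=\fa(F)\cap\fI(E')$. As $E'$ is $\fh$-invariant, the dual of Lemma \ref{inv}(1) puts the image of $\fh^-$ into the line $F\cap E'$. So $\fh^-$ is $0$ or $\fI(F\cap E')$, and $\fh$ is no.~10 or 11.

\smallskip
In the remaining cases $\fh$ preserves no plane. It then preserves at most one line $L$ and at most one hyperplane $E$. By duality we may assume that $E$ exists.

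\smallskip
\emph{Case 2: there is no invariant line.} The lists leave $\fh^+\in\{0,\fa(E),\fI(E),\fp(E)\}$ and $\fh^-\in\{0,\fI(E)\}$. Since $\fa(E)$ preserves planes, $\fh$ is $\fp(E)$ or $\fI(E)$.

\smallskip
\emph{Case 3: $L\not\subset E$.} By Lemma \ref{inv}(1) and its dual, both ideals lie in $\fa(L)\cap\fI(E)\cong\fsl_3\R$. The only non-zero algebra in the lists that lies in it and is defined by $L$ and $E$ alone is this algebra itself. So $\fh$ is no.~5.

\smallskip
\emph{Case 4: $L\subset E$.} Put $\fm=\fa(L)\cap\fI(E)$. Now $\fh^+L=0$ and $\fh^-\T\subset E$, so the possibilities are
\[
\fh^+:\ 0,\ \ \fa(E),\ \ \fj,\ \ \fm,\ \ \fa(L)\cap\fp(E);\qquad
\fh^-:\ 0,\ \ \fI(L),\ \ \fj,\ \ \fm,\ \ \fI(E)\cap\fp(L).
\]
Here $\fj$ stands for any subalgebra of $\fm$ of the form $\fa(L)\cap\fsp(\omega)$. In each row the last algebra contains $\fm$ and the others lie in $\fm$. If a last algebra occurs, then $\fh$ is no.~7, its dual, or the sum of the two, which is no.~6. Otherwise $\fh\subset\fm$. As $\fa(E)+\fI(L)$ preserves a plane, $\fh$ then contains some $\fj$. The quotient $\fm/\fj$ is the standard module of a Levi subalgebra of $\fj$, so $\fh$ is $\fm$ or $\fj$. These are nos.~8 and 9.

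\smallskip
For uniqueness, note that automorphisms preserve the dimension and the unordered pair $\{k,k'\}$. These invariants separate all entries except within the groups $\{2,6,12\}$, $\{5,8\}$ and $\{9,11\}$. In the first two groups the Levi factors differ. In the third, only no.~11 has an abelian radical.
\end{proof}

The algebras in Theorem \ref{half} belong to different entries of the table, except for the dual pair $\fa_1$ and $\fI_3$. These two have kernels of different dimension. Hence all $14$ are pairwise non-conjugate.

\begin{Remark}
Under conjugation by $\mathbf O(3,3)$ there are $23$ classes. The automorphisms not induced by $\mathbf O(3,3)$ come from anti-isometries of $\Lambda^2\T$, which correspond to replacing $g$ by $-g$. The matrix $\mathrm{diag}(-1,1,1,1)$ induces an anti-isometry and normalises all entries but nos.~2 and 9. For each of these two, the fixed vectors in $\Lambda^2\T$ form a non-null line, so the class splits according to the sign of this line.
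\end{Remark}

\begin{Remark}
Ten entries are conjugate to their duals, namely nos.~1, 2, 5, 6, 8, 9, 12, 16, 19 and 21. The eleven Lorentzian algebras in \cite[Table~2]{Ham} have the same complexifications as these ten, with no.~2 appearing twice.
\end{Remark}

\section{Realisation of the holonomy algebras}\label{real}

\subsection{A family of Walker metrics}
Most of our examples come from one family. It is a version of the forms used for algebraically special metrics in \cite{Ple,FP}. For $t=0$ it consists of the null K\"ahler metrics of \cite{Dun}, where the functions $f$ and $\chi$ below also appear.

Let $(x,u,y,v)$ be coordinates on $\R^4$, let $t\in\{0,1\}$ be a constant, and let $\Theta$ be a function. Subscripts denote partial derivatives. Put
\[\alpha=\Theta_{vv}+txy,\qquad\beta=\Theta_{yy},\qquad\gamma=\Theta_{yv}-txv,\]
and $\eta^1=dy+\gamma\,dx+\alpha\,du$, $\eta^2=dv-\beta\,dx-\gamma\,du$. We consider
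\begin{equation}\label{walker}
g=dx\,\eta^2-du\,\eta^1=dx\,dv-du\,dy-\beta\,dx^2-2\gamma\,dx\,du-\alpha\,du^2.
\end{equation}
The frame dual to $dx,du,\eta^1,\eta^2$ is
\[D_1=\partial_x-\gamma\partial_y+\beta\partial_v,\qquad D_2=\partial_u-\alpha\partial_y+\gamma\partial_v,\qquad\partial_y,\qquad\partial_v.\]
Define
\begin{align*}
f&=\Theta_{uy}-\Theta_{xv}-\Theta_{yy}\Theta_{vv}+\Theta_{yv}^2+tx\,(2\Theta_y-y\Theta_{yy}-2v\Theta_{yv}),\\
\chi&=D_1f_v-D_2f_y-2txf_y=f_{xv}-f_{uy}+\alpha f_{yy}-2\gamma f_{yv}+\beta f_{vv}-2txf_y.
\end{align*}
For a function $h$ write $\delta h=h_y\,dx+h_v\,du$. Put $\nu=dx\wedge du$ and $\sigma=dx\wedge\eta^2-du\wedge\eta^1$.

\begin{Proposition}\label{family}
The local twistor connection of \eqref{walker} has the matrix
\begin{equation}\label{conn}
\varpi=\begin{pmatrix}
\delta\Theta_{yv}&\delta\Theta_{vv}-tx\,dx&dx&\eta^1\\
-\delta\Theta_{yy}&-\delta\Theta_{yv}&du&\eta^2\\
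\delta f_y&\delta f_v&tx\,du&\delta f+t(v\,dx-y\,du)\\
0&0&0&-tx\,du
\end{pmatrix}.
\end{equation}
The self-dual part of its curvature is
\begin{equation}\label{omplus}
\begin{aligned}
\Omega^+&=\nu\otimes(e_3\otimes\phi-t\,e_4\otimes e^4)-t\,\sigma\otimes e_3\otimes e^4,\\
\phi&=\chi_ye^1+\chi_ve^2+te^3+(\chi-2t^2xv)e^4.
\end{aligned}
\end{equation}
The anti-self-dual part is given by \eqref{curv}, where the $w_{ABC}$ are the third partial derivatives with respect to $(y,v)$ of
\[w=\Theta_ve_1-\Theta_ye_2+fe_3.\]
\end{Proposition}

\begin{proof}
We compute $\Omega=d\varpi+\varpi\wedge\varpi$. For every function $h$,
\begin{equation}\label{ddelta}
d(\delta h)=\eta^1\wedge\delta h_y+\eta^2\wedge\delta h_v+(D_1h_v-D_2h_y)\,\nu.
\end{equation}
Differentiating the definition of $f$ gives
\begin{equation}\label{ids}
D_1\alpha-D_2\gamma=ty-f_v,\qquad D_2\beta-D_1\gamma=tv+f_y.
\end{equation}
The entries $\Omega_{13}$ and $\Omega_{23}$ vanish by inspection. In $\Omega_{14}$ and $\Omega_{24}$ the terms containing $\eta^1$ or $\eta^2$ cancel, and the coefficients of $\nu$ vanish by \eqref{ids}.

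In the first two columns, \eqref{ddelta} shows that the terms containing $\eta^1$ or $\eta^2$ are those claimed for $\Omega^-$. The coefficients of $\nu$ in $\Omega_{11}=-\Omega_{22}$ and in $\Omega_{12}$ vanish by the $y$- and $v$-derivatives of the first identity in \eqref{ids}. The one in $\Omega_{21}$ vanishes by the $y$-derivative of the second. The coefficients of $\nu$ in $\Omega_{31}$ and $\Omega_{32}$ are
\begin{align*}
D_1f_{yv}-D_2f_{yy}+(\Theta_{yvv}-tx)f_{yy}-2\Theta_{yyv}f_{yv}+\Theta_{yyy}f_{vv}&=\chi_y,\\
D_1f_{vv}-D_2f_{yv}+\Theta_{vvv}f_{yy}-2\Theta_{yvv}f_{yv}+\Theta_{yyv}f_{vv}&=\chi_v.
\end{align*}
Next, $\Omega_{33}=-\Omega_{44}=t\nu$. Finally, $d(v\,dx-y\,du)=-\sigma$ and \eqref{ddelta} give $\Omega_{34}=(\chi-2t^2xv)\nu-t\sigma$.

Thus the curvature is as stated. It has the form \eqref{curv}, \eqref{hankel} with $\phi_0=\phi$, $\phi_1=-te^4$ and $\phi_2=\phi_3=0$. Hence $\varpi$ is the local twistor connection.
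\end{proof}

\begin{Proposition}\label{examples}
The metrics \eqref{walker} given by Table \ref{extable} have, up to conjugacy, the conformal holonomy algebras shown there.
\end{Proposition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ccllll}
 & $t$ & $\Theta$ & $f$ & $\chi$ & $\fh$\\ \hline
A1 & 1 & $0$ & $0$ & $0$ & $\fr_{20}$\\
A2 & 1 & $v^4$ & $0$ & $0$ & $\fr_{21}$\\
A3 & 1 & $yv^3+\frac95xv^5-\frac12x^2v^4$ & $0$ & $0$ & $\fr_{22}$\\
A4 & 1 & $\mathrm e^{xu}y^4$ & $0$ & $0$ & $\fr_{23}$\\
A5 & 0 & $v^4$ & $0$ & $0$ & $\fr_{01}$\\
A6 & 0 & $v^4+x^2v^2$ & $-4xv$ & $-4$ & $\fr_{11}$\\ \hline
B1 & 0 & $y^2/v$ & $0$ & $0$ & $\fr_{03}$\\
B2 & 0 & $y^2/v+v^6-15xv^4$ & $360xv$ & $360$ & $\fr_{13}$\\
B3 & 0 & $y^2/v+v^6-10xv^4$ & $240xv-20v^3$ & $0$ & $\fI_3$\\ \hline
C1 & 1 & $xv^3$ & $-3v^2$ & $0$ & $\fa_1\cap\fp_3$\\
C2 & 1 & $yv^3$ & $9v^4-4xv^3$ & $-12v^2$ & $\fp_1\cap\fp_3$\\
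C3 & 1 & $uy^3$ & $3y^2$ & $-6xy$ & $\fp_3$\\ \hline
D1 & 0 & $x^2v^3$ & $-6xv^2$ & $-12v$ & $\fu$\\
D2 & 0 & $x^2v^3+v^4$ & $-6xv^2$ & $-12v$ & $\fu+\fI_1$\\
D3 & 0 & $x^2v^3-x^3v^2$ & $-6xv^2+6x^2v$ & $12(x-v)$ & $\fa_1\cap\fsp$\\
D4 & 0 & $x^2v^3+x^4v^2$ & $-6xv^2-8x^3v$ & $-12(v+2x^2)$ & $\fa_1\cap\fI_3$\\ \hline
E1 & 0 & $x^2v^3+y^3$ & $f_0=-6xv^2-36x^2yv$ & $-12(v+12xy)$ & $\fsl_3$\\
E2 & 0 & $x^2v^3+y^3+x^4v^2$ & $f_0-8x^3v-12x^4y$ & $-12(v+12xy+2x^2)$ & $\fI_3$
\end{tabular}
\medskip
\caption{Examples. The domain is $\{v>0\}$ in group B and $\R^4$ otherwise.}\label{extable}
\end{table}

\begin{proof}
We now write $F_k$ for the subbundle spanned by $e_1,\dots,e_k$. By \eqref{conn}, $F_3$ is parallel. So Proposition \ref{hyp} applies with $E=F_3$ whenever $\Omega^+\not\equiv0$, and by \eqref{omplus} we are in case (b) exactly when $t=1$.

The kernel of $\fh^+$ is a parallel subbundle on which $\phi$ vanishes. Hence all covariant derivatives of $\phi$ vanish on it, and in particular on $K$. We compute them from $\nabla e^i=-\sum_j\varpi_{ij}e^j$. Note also that $\Omega^-=0$ if and only if $w$ is a polynomial of degree at most two in $(y,v)$. This holds in A1, C1, C3, D1, D3, D4, E1 and E2.

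\smallskip
\emph{Group A.} Here $f$ is affine in $(y,v)$, so $F_2$ is parallel and \eqref{planes} applies. For $t=1$ we get $\fh^+=\fa_2\cap\fp_3$. In A5 we have $\fh^+=0$. In A6 we have $\phi=-4e^4$, so $\fh^+=\fa_3$.

In A2, A5 and A6 the section $e_1$ is parallel and $\Omega^-\ne0$. This leaves only $\fh^-=\fI_1$. In A3 the line $F_1$ is parallel and $\Omega_{11}\ne0$, so $\fh^-=\fI_2\cap\fp_1$.

In A4 the values of $\Omega^-$ span $\R\,e_2\otimes e^1$. A parallel line in $F_2$ would therefore be $\R e_2$, but $\varpi_{12}=-x\,dx\ne0$. So $\fh^-$ acts irreducibly on $F_2$. It is not the last algebra in \eqref{planes}, since by Case~1 of Theorem \ref{necessary} that would force $\fh^+$ to annihilate a hyperplane. Hence $\fh^-=\fI_2$.

\smallskip
\emph{Group B.} Here $\Theta_{yyy}=0$ and $\Theta_{yyvv}=4/v^3$. The $3\times3$ Hankel matrix of fourth $(y,v)$-derivatives of $\Theta$, which represents $W^-$, is thus invertible. By the duals of Lemma \ref{inv} and Proposition \ref{nohyp}, $\fh^-=\fI(U)$ for some $U\subset F_3$ with $\dim U\ge2$.

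In B1 and B2 the plane $F_2$ is parallel, so $\fh^-=\fI_2$, while $\fh^+$ is $0$ and $\fa_3$ respectively. In B3 we have $\fh^+=0$. The vectors $w_{yyv}$, $w_{yvv}$, $w_{vvv}$ form a triangular matrix with diagonal entries $4/v^3$, $-4/v^3$, $-120$. They span $F_3$, so $U=F_3$.

\smallskip
\emph{Group C.} Here $\fh^+=\fa(K)\cap\fp_3$, and we restrict all covectors to $F_3$.

In C1 the section $e_1$ is parallel, $\phi=e^3$ and $\nabla_{D_2}\phi=6e^2-xe^3$. So $K=F_1$.

In C2 the line $F_1$ is parallel, $\phi=e^3-24ve^2$ and $\nabla_{\partial_v}\phi=-24e^2$. Again $K=F_1$. Since $\Omega_{11}\ne0$, we have $\fa_1\cap\fp_3\subsetneq\fh\subset\fp_1\cap\fp_3$, and the second inclusion is an equality for dimensional reasons.

In C3 we have $\phi=e^3-6xe^1$, $\nabla_{D_2}\phi=-xe^3$ and $\nabla_{D_1}e^1=xe^2-e^3$. Where $x\ne0$, it follows in turn that $e^3$, $e^1$ and $e^2$ vanish on $K$. So $K=0$.

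\smallskip
\emph{Group D.} The section $e_1$ is parallel and $\chi_v\ne0$, so we are in case (d) with $K=F_1$. Put $\psi=e^2+ve^4$. Then $\nabla\psi=-du\otimes e^3$.

In D1 and D2 also $\nabla e^3=12x\,du\otimes\psi$, so $\ker\psi\cap\ker e^3$ is a parallel plane. It is annihilated by $\fh^+$, which is therefore conjugate to $\fu$. As $\Omega^-\ne0$ in D2, Case~1 of Theorem \ref{necessary} gives $\fu+\fI_1$ there.

In D3 we have
\begin{align*}
\nabla(e^1\wedge e^4)&=-6x^2du\otimes e^2\wedge e^4-dx\otimes e^3\wedge e^4,\\
\nabla(e^2\wedge e^3)&=(12xv-6x^2)\,du\otimes e^2\wedge e^4+dv\otimes e^3\wedge e^4,\\
\nabla(e^3\wedge e^4)&=12x\,du\otimes e^2\wedge e^4.
\end{align*}
So the symplectic form $\omega=e^1\wedge e^4+e^2\wedge e^3+(x-v)\,e^3\wedge e^4$ is parallel, and $\fh\subset\fa_1\cap\fsp(\omega)$. This excludes the first algebra in (d) by dimension. It excludes the third because subalgebras of $\fsp(\omega)$ have $k=k'$.

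In D4 the section $X=e_3\otimes(\psi+2x^2e^4)$ is a value of the curvature. Hence
\[\nabla_{\partial_x}\nabla_{\partial_x}X=(8xe_1+4e_3)\otimes e^4\]
lies in $\fh=\fh^+$. In the notation of the proof of Proposition \ref{hyp} this means $N\not\subset K$, so $\fh=\fa_1\cap\fI_3$.

\smallskip
\emph{Group E.} At $x=0$ the covectors $\phi$, $\nabla_{D_1}\phi$, $\nabla_{D_2}\phi$ restrict on $F_3$ to $-12e^2$, $-216e^1$, $12e^3$. So $K=0$ and we are in case (c). The section $z=e_4-ye_1-ve_2$ satisfies
\[\nabla z=\delta w-y\,\delta w_y-v\,\delta w_v,\qquad \phi(z)=\chi-y\chi_y-v\chi_v.\]
In E1, $w$ is homogeneous quadratic in $(y,v)$. Then $z$ is parallel and $\fh$ is no.~5.

In E2 we have $\nabla z=O(x^3)$ and $\phi(z)=-24x^2$. At $x=0$ the three covectors above vanish on $z$, whereas $(\nabla_{D_1}\nabla_{D_1}\phi)(z)=-48$. These four covectors form a basis. So $\fh$ has trivial kernel and equals $\fI_3$.
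\end{proof}

\subsection{The remaining algebras}
Apart from the zero algebra, only $\fr_{33}$, $\fsp$ and $\fsl(\T)$ are still missing.

\begin{Proposition}\label{rest}
These three algebras are conformal holonomy algebras of real analytic metrics. For the last two the metric can be chosen with $W^-=0$.
\end{Proposition}

\begin{proof}
The Kasner metric $dr^2+r^{-2/3}dx^2-r^{4/3}(dy^2+dz^2)$ on $\{r>0\}$ is Ricci-flat. Its curvature operator is diagonal in the coordinate bivectors, with eigenvalues $-4/(9r^2)$ and $2/(9r^2)$. So $W^+$ and $W^-$ are invertible. By Section \ref{dict}, Lemma \ref{inv} and \eqref{planes}, its conformal holonomy algebra is $\fr_{33}$.

Now allow arbitrary functions $\alpha,\beta,\gamma$ in \eqref{walker}. By \cite{DGV}, $W^+$ then has the eigenvalues $\mathrm{scal}/6$, $-\mathrm{scal}/12$, $-\mathrm{scal}/12$, and $W^-=0$ is equivalent to the linear system
\begin{equation}\label{sd}
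\beta_{yy}=\beta_{yv}+\gamma_{yy}=\alpha_{yy}+4\gamma_{yv}+\beta_{vv}=\alpha_{yv}+\gamma_{vv}=\alpha_{vv}=0.
\end{equation}
One solution is
\[g_1=dx\,dv-du\,dy+(v\,dx-y\,du)^2.\]
This is a local form of the symmetric space $\mathbf{SL}_3\R/\mathbf{GL}_2\R$, which is Einstein with non-zero scalar curvature \cite{DM}. Thus $\fh=\fh^+\subset\fsp(\omega)$ and $W^+$ is invertible. An algebra $\fa(Z)$ with $\dim Z\in\{1,2\}$ has $k\ne k'$ and cannot lie in $\fsp(\omega)$. So Proposition \ref{nohyp} gives $\fh=\fsp(\omega)$.

Let $g_0$ be example C3 and put $g_s=(1-s)g_0+sg_1$. These metrics have the form \eqref{walker}, satisfy \eqref{sd} and agree at the origin. They are analytic, so their holonomy algebras $\fh_s$ are spanned by the tractor curvature and its covariant derivatives at the origin \cite[Ch.~II, \S10]{KN}. As $\det g_s$ is constant, these generators depend polynomially on $s$.

Since $\dim\fh_0=12$, we have $\dim\fh_s\ge12$ for all but finitely many $s$. Moreover, $\fh_s$ is irreducible on $\T$ for $s$ near $1$, for otherwise a limit of invariant subspaces would be invariant under $\fh_1$. By Theorem \ref{necessary}, $\fh_s=\fsl(\T)$ for all $s\ne1$ close to $1$.
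\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{half}]
Theorem \ref{main} follows from Theorem \ref{necessary} and Propositions \ref{examples} and \ref{rest}, the zero algebra being realised by the flat metric.

The first statement of Theorem \ref{half} was proved in Sections \ref{ideal} and \ref{sum}. If $W^-=0$, then $\fh=\fh^+$. The examples A1, C1, C3, D1, D3, D4, E1, E2 have $W^-=0$ and give eight of the algebras. The examples A5, B1, B3 have $W^+=0$, and after reversing the orientation they give $\fa_3$, $\fa_2$, $\fa_1$. Proposition \ref{rest} and the flat metric give the remaining three.
\end{proof}

\section{Applications to twistor spinors and the Bach tensor}\label{appl}

\begin{proof}[Proof of Corollary \ref{spinors}]
Every entry of Table \ref{list} is obtained from stabilisers of subspaces, vectors, covectors and $2$-forms by intersections and sums. It is therefore the Lie algebra of a linear algebraic group, and the corresponding connected subgroup is closed. On a simply connected spin manifold the spaces of parallel sections of $\cS$ and $\cS^*$ have dimensions $k$ and $k'$. The pairs are read off from the table, and the examples of Section \ref{real} have contractible domains.
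\end{proof}

\begin{proof}[Proof of Corollary \ref{bach}]
By \cite[Theorem 1.1]{LL}, the image of the Bach tensor at a point lies in the intersection of the holonomy algebra with the nilradical of the parabolic subalgebra at that point. In our notation its rank is at most $\dim\bigl(\fh\cap(S\otimes S^\perp)\bigr)$, where $S=S(q)$. By Lemma \ref{general} and semicontinuity of the rank, it suffices to bound this dimension for generic $S$. Let $X$ lie in the intersection, so that $X\T\subset S\subset\ker X$.

If $\fh$ preserves a plane $F$, then $XF\subset F\cap S=0$ and $\T=F\oplus S$, so $X=0$. If $\fh\subset\fsp(\omega)$, then $X$ vanishes on $S$ and on its $\omega$-complement, so again $X=0$. This covers nos.~2 and 9--21.

Each of nos.~5--8 preserves a line $L$ and a hyperplane $E$. Then $X\T=XE$ lies in the line $S\cap E$, and $X$ vanishes on the hyperplane $S+L$. The intersection therefore has dimension at most one.
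\end{proof}

\end{document}
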